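# Arc spaces of $x_1\cdots x_m=z^r$: initial ideals and refined partition identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afsharijoo, González Pérez and Mourtada proved a family of three-coloured partition identities attached to the surface singularities $xy=z^r$. They conjectured a stronger statement, an explicit description of the initial ideal of the space of arcs at the singular point. We prove their conjecture. More generally, we construct a determinantal Gröbner basis for the arc space of $x_1\cdots x_m=z^r$. We also extend the partition identities to $m+1$ colours, refine them by $m$ free parameters, and prove them by an explicit bijection.

## 1. Introduction

Throughout, $r\ge2$ is an integer, $K$ is a field of characteristic zero, and $(a;q)_\infty=\prod_{i\ge0}(1-aq^i)$. A partition satisfies *Gordon's condition* if, for every $j$, at most $r-1$ of its parts lie in $\{j,j+1\}$. These partitions form the class $\mathcal B_{r,r}$ of Gordon's identities [G].

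### 1.1. Previous results

Consider partitions with black, red and green parts. Let $k$ be the smallest black part and $i_k$ the $k$-th smallest red part. Let $\mathcal F_r$ be the set of such partitions whose green parts satisfy Gordon's condition and for which
$$k+i_k\ \ge\ r+\#\{\text{green parts}\ge2\}$$
whenever $k$ and $i_k$ both exist. This condenses the case-by-case definition of Afsharijoo, González Pérez and Mourtada. Their main theorem [AGM, Theorem 2], proved by a generating function computation, is
$$\sum_{\lambda\in\mathcal F_r}q^{|\lambda|}=\frac1{(1-q)\,(q;q)_\infty^2}.\tag{1}$$

Let $\mathfrak a_r\subset K[x_i,y_i,z_i:i\ge1]$ be generated by the coefficients of
$$\Big(\sum_{i\ge1}x_it^i\Big)\Big(\sum_{i\ge1}y_it^i\Big)-\Big(\sum_{i\ge1}z_it^i\Big)^r,$$
and give $x_i,y_i,z_i$ weight $i$. Mourtada [Mo] showed that the right side of (1) is the Hilbert series of the quotient by $\mathfrak a_r$. Let $J_r$ be the ideal generated by the monomials

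- $z_j^{r-b}z_{j+1}^b$, with $j\ge1$ and $0\le b<r$;
- $x_ky_{i_1}\cdots y_{i_k}z_{j_1}\cdots z_{j_e}$, with $k\ge1$, $1\le i_1\le\dots\le i_k$, $e=\max(0,k+i_k-r+1)$ and $j_1,\dots,j_e\ge2$.

The monomials outside $J_r$ correspond to the partitions in $\mathcal F_r$. Conjecture 2.1 of [AGM] asserts that $J_r$ is the weighted reverse lexicographic initial ideal of $\mathfrak a_r$. It implies (1), which is presented there as evidence for it. To my knowledge the conjecture has remained open, and no refinement or bijective proof of (1) has appeared.

More is known for monomial equations. Levi [L] found monomial bases for the arc algebras of $z^r=0$ and $xy=0$. Hillman, Mead, O'Keefe and O'Keefe [HMOO] extended the latter result to $x_1\cdots x_m=0$. The reverse lexicographic initial ideal for $z^r=0$ is computed in [BMS]. For $xy=0$, Nguyen Duc Tam found a determinantal Gröbner basis, and a short proof is given in [AM, §3].

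### 1.2. New results

**Theorem A.** *Conjecture 2.1 of [AGM] holds. Precisely, order the variables by*
$$z_1>z_2>\cdots>y_1>y_2>\cdots>x_1>x_2>\cdots .$$
*For every $r\ge2$, the initial ideal of $\mathfrak a_r$ for the weighted reverse lexicographic order is $J_r$.*

The order of the variables is left implicit in [AGM]. Remark 9 shows that among the natural choices, only this one can make the conjecture true.

Next consider partitions $\lambda$ with $m+1$ colours, called $1,\dots,m$ and green. Let $\ell_1,\dots,\ell_m,\ell_g$ count the parts of each colour. For $s=1,\dots,m$ in turn, let $p_s$ be the $k$-th smallest part of colour $s$, counted with multiplicity, where
$$k=1+(p_1-1)+\dots+(p_{s-1}-1).$$
Put $\sigma(\lambda)=p_1+\dots+p_m$, or $\sigma(\lambda)=\infty$ if one of these parts does not exist. Let $\mathcal F_{m,r}$ be the set of $\lambda$ whose green parts satisfy Gordon's condition and for which
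$$\sigma(\lambda)\ \ge\ r+\#\{\text{green parts}\ge2\}.$$
Thus $\mathcal F_{2,r}=\mathcal F_r$.

**Theorem B.** *Let $1\le m\le r$. If $a_1\cdots a_m=c^r$, then*
$$\sum_{\lambda\in\mathcal F_{m,r}}a_1^{\ell_1}\cdots a_m^{\ell_m}\,c^{\ell_g}\,q^{|\lambda|}
=\frac{(c^rq^m;q)_\infty}{(cq;q)_\infty\prod_{s=1}^m(a_sq;q)_\infty}.\tag{2}$$
*Moreover, there is an explicit bijection from $\mathcal F_{m,r}$ to the set of all $(m+1)$-coloured partitions whose green parts are smaller than $m$. It preserves the size and all differences $\ell_s-\ell_{s'}$ for $1\le s,s'\le m$. In particular, the number of partitions in $\mathcal F_{m,r}$ with given size and given differences does not depend on $r$.*

Identity (1) is the case $m=2$, $a_1=a_2=c=1$.

Theorem A is a special case of Theorem C in §2. That theorem gives a Gröbner basis for the full arc space of $x_1\cdots x_m=z^r$ for all $m$ and $r$, and for the arcs centred at the origin when $m\le r$. Theorem D in §6 extends the resulting basis theorem to cyclic covers $z^r=g$ with log canonical branch divisor.

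The proofs use neither (1) nor [Mo]. The plan of exhibiting leading monomials and then comparing Hilbert series follows [AM, §3]. The main new ingredients are the bijection of Proposition 3 and the determinants of §4.

## 2. The general initial ideal

From now on we lower all parts and indices by one.

A *list* is a finite multiset of nonnegative integers, written $\alpha=(\alpha_0\le\alpha_1\le\cdots)$. Let $\mathcal L$ be the set of lists. We use the following notation.

- $\ell(\alpha)$ is the number of entries, and $|\alpha|$ is their sum.
- $f_j(\alpha)$ is the multiplicity of $j$, and $e(\alpha)$ is the number of positive entries.
- $\alpha_k=\infty$ for $\ell(\alpha)\le k\le\infty$. In particular $\min\emptyset=\infty$.
- $\alpha\pm n$ is obtained by adding $\pm n$ to every entry.

A list $\nu$ is *Gordon* if $f_j(\nu)+f_{j+1}(\nu)\le r-1$ for all $j\ge0$.

Fix $m\ge1$ and $\delta\ge0$. For $\boldsymbol\alpha=(\alpha^1,\dots,\alpha^m)\in\mathcal L^m$ put $|\boldsymbol\alpha|=\sum_s|\alpha^s|$ and define
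$$\kappa_0=0,\qquad \kappa_s=\kappa_{s-1}+\alpha^s_{\kappa_{s-1}},\qquad \kappa(\boldsymbol\alpha)=\kappa_m .$$
These numbers may be infinite. A pair $(\boldsymbol\alpha,\nu)\in\mathcal L^m\times\mathcal L$ is *admissible* if
$$\nu\text{ is Gordon}\qquad\text{and}\qquad\kappa(\boldsymbol\alpha)\ge\delta+e(\nu).$$
When $\delta=r-m$, adding 1 to all entries identifies the admissible pairs with $\mathcal F_{m,r}$, because $\sigma=\kappa+m$.

Let $S=K[x_{s,i},z_i:1\le s\le m,\ i\ge0]$, and set
$$X_s=\sum_{i\ge0}x_{s,i}t^i,\qquad Z=\sum_{i\ge0}z_it^i,\qquad H=X_1\cdots X_m-t^\delta Z^r=\sum_{n\ge0}H_nt^n .$$
Let $\mathfrak a=(H_0,H_1,\dots)$. For $\delta=0$ this ideal defines the arc space of $x_1\cdots x_m=z^r$. For $\delta=r-m$ it defines the space of arcs $(tX_1,\dots,tX_m,tZ)$ centred at the origin.

The monomials of $S$ correspond to pairs $(\boldsymbol\alpha,\nu)$ through
$$x_{\boldsymbol\alpha}z_\nu=\prod_{s=1}^m\prod_{i\in\alpha^s}x_{s,i}\ \prod_{j\in\nu}z_j .$$

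Choose any positive integers $d_1,\dots,d_m,d$ with $D+\delta=rd$, where $D=d_1+\dots+d_m$. Give $x_{s,i}$ weight $i+d_s$ and $z_i$ weight $i+d$. Then $H_n$ is homogeneous of weight $n+D$. For centred arcs we take all these integers equal to 1.

Order the variables in blocks:
$$z_0>z_1>\cdots\ >\ x_{m,0}>x_{m,1}>\cdots\ >\ \cdots\ >\ x_{1,0}>x_{1,1}>\cdots .$$
For distinct monomials, write $M\succ M'$ if the smallest variable whose exponents differ has the smaller exponent in $M$. This total order is compatible with multiplication. The *weighted reverse lexicographic order* compares weights first and breaks ties by $\succ$. Let $\operatorname{in}(\mathfrak a)$ be the initial ideal for this weighted order.

**Theorem C.** *The monomials outside $\operatorname{in}(\mathfrak a)$ are exactly the $x_{\boldsymbol\alpha}z_\nu$ with $(\boldsymbol\alpha,\nu)$ admissible. They therefore form a basis of $S/\mathfrak a$. The ideal $\operatorname{in}(\mathfrak a)$ is generated by the following monomials:*

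*(i) $z_j^{r-b}z_{j+1}^b$, with $j\ge0$ and $0\le b<r$;*

*(ii) $x_{\boldsymbol\alpha}z_\nu$, where $\ell(\alpha^s)=\kappa_{s-1}+1$ for all $s$, and $\nu$ is a Gordon list with exactly $\max(0,\kappa(\boldsymbol\alpha)+1-\delta)$ entries, all positive.*

*The $H_n$ and the determinants (6) below form a Gröbner basis of $\mathfrak a$.*

## 3. Two bijections and the proof of Theorem B

### 3.1. Removing marked entries

This subsection is in the spirit of the reductions in [L, HMOO] and of Zeilberger's Algorithm Z (see [BZ]).

If $\kappa(\boldsymbol\alpha)$ is finite, call the $m$ entries $\alpha^s_{\kappa_{s-1}}$ *marked*. Their sum is $\kappa(\boldsymbol\alpha)$.

**Lemma 1.** *For each integer $n\ge0$, deleting the marked entries is a bijection from $\{\boldsymbol\alpha:\kappa(\boldsymbol\alpha)=n\}$ onto $\{\boldsymbol\beta:\kappa(\boldsymbol\beta)\ge n\}$.*

*Proof.* We show by induction on $m$ that $\boldsymbol\beta\in\mathcal L^m$ has exactly one preimage with $\kappa=n$ if $\kappa(\boldsymbol\beta)\ge n$, and none otherwise. For $m=1$ this is clear, since $\kappa$ is the smallest entry.

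Let $m\ge2$. Put $\beta^m_{-1}=0$ and $h(k)=k+\beta^m_k$. The function $h$ is nondecreasing, with $h(-1)=-1$ and $h(n)\ge n$. So there is a unique $k\ge0$ with $h(k-1)<n\le h(k)$, that is, with
$$\beta^m_{k-1}\le n-k\le\beta^m_k .$$
These inequalities say exactly that $n-k$ can be inserted into $\beta^m$ in position $k$. Hence any preimage $\boldsymbol\alpha$ has $\kappa_{m-1}(\boldsymbol\alpha)=k$, and $\alpha^m$ is obtained by this insertion.

By induction, the remaining lists $\alpha^1,\dots,\alpha^{m-1}$ exist if and only if $\kappa_{m-1}(\boldsymbol\beta)\ge k$, and they are then unique. This inequality is equivalent to $\kappa(\boldsymbol\beta)=h(\kappa_{m-1}(\boldsymbol\beta))\ge n$. ∎

Let $\mathcal C=\{\boldsymbol\gamma\in\mathcal L^m:\kappa(\boldsymbol\gamma)=\infty\}$.

**Corollary 2.** *There is a bijection $\Phi:\mathcal L^m\to\mathcal C\times\mathcal L$, $\boldsymbol\alpha\mapsto(\boldsymbol\gamma,\omega)$, such that*
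$$\min\omega=\kappa(\boldsymbol\alpha),\qquad|\boldsymbol\alpha|=|\boldsymbol\gamma|+|\omega|,\qquad\ell(\alpha^s)=\ell(\gamma^s)+\ell(\omega).$$

*Proof.* Delete the marked entries repeatedly until $\kappa=\infty$, and record the successive finite values of $\kappa$ in $\omega$. By Lemma 1 these values are nondecreasing. By the same lemma, any pair $(\boldsymbol\gamma,\omega)$ has a unique preimage, obtained by undoing one deletion for each entry of $\omega$, from largest to smallest. ∎

### 3.2. Splitting off a Gordon list

Let
$$\mathcal W=\{(\nu,\omega)\in\mathcal L^2:\ \nu\text{ is Gordon and }\min\omega\ge e(\nu)\}.$$
The *degree* of $(\nu,\omega)$ is $\ell(\nu)+r\ell(\omega)$, and its *size* is $|\nu|+|\omega|$.

**Proposition 3.** *There is an explicit bijection $\Psi:\mathcal L\to\mathcal W$ such that $\Psi(\pi)$ has degree $\ell(\pi)$ and size $|\pi|$.*

*Proof.* We construct maps $U,T:\mathcal W\to\mathcal W$ that imitate the operations $\pi\mapsto\pi+1$ and $\pi\mapsto\pi\cup\{0\}$ on lists.

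Put $U(\nu,\omega)=(\nu+1,\omega+r)$. This lies in $\mathcal W$, since $e(\nu+1)=e(\nu)+f_0(\nu)\le e(\nu)+r-1$. The map $U$ is injective, preserves the degree, and increases the size by the degree. If $f_0(\mu)=0$, then $e(\mu-1)=\ell(\mu)-f_1(\mu)$. So the image of $U$ consists of the $(\mu,\eta)\in\mathcal W$ with
$$f_0(\mu)=0,\qquad\min\eta-\ell(\mu)\ge r-f_1(\mu).\tag{3}$$

Define $T$ in two cases.

*Case 1: $f_0(\nu)+f_1(\nu)\le r-2$.* Put $T(\nu,\omega)=(\nu\cup\{0\},\omega)$. This maps the pairs of Case 1 bijectively onto the $(\mu,\eta)\in\mathcal W$ with $f_0(\mu)\ge1$.

*Case 2: $f_0(\nu)+f_1(\nu)=r-1$.* Delete the zeros and ones of $\nu$, and subtract 1 from the remaining entries to obtain $\mu$. Put $T(\nu,\omega)=(\mu,\eta)$, where $\eta=\omega\cup\{e(\nu)\}$.

In Case 2 the list $\mu$ is Gordon, $f_1(\mu)=f_2(\nu)$, and $\min\eta=e(\nu)=\ell(\mu)+f_1(\nu)$. Thus $(\mu,\eta)\in\mathcal W$, and
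$$f_0(\mu)=0,\qquad0\le\min\eta-\ell(\mu)\le r-1-f_1(\mu).\tag{4}$$
Conversely, let $(\mu,\eta)\in\mathcal W$ satisfy (4), and put $b=\min\eta-\ell(\mu)$. In a preimage from Case 2, the list $\nu$ must consist of $r-1-b$ zeros, $b$ ones and the entries of $\mu+1$. The list $\omega$ must be $\eta$ with one smallest entry removed. By (4) this $\nu$ is Gordon, and $e(\nu)=\min\eta\le\min\omega$. So $T$ maps the pairs of Case 2 bijectively onto the pairs satisfying (4).

In both cases $T$ raises the degree by one and preserves the size. In Case 2 this follows from $\ell(\mu)=\ell(\nu)-(r-1)$ and $|\mu|=|\nu|-e(\nu)$.

Every $(\mu,\eta)\in\mathcal W$ with $f_0(\mu)=0$ satisfies exactly one of (3) and (4). Therefore $T$ and $U$ are injective and
$$\mathcal W=T(\mathcal W)\sqcup U(\mathcal W).$$
Define
$$\Psi(\pi)=T^{f_0(\pi)}\,U\,T^{f_1(\pi)}\,U\cdots U\,T^{f_N(\pi)}(\emptyset,\emptyset),$$
where $N$ bounds the entries of $\pi$. The choice of $N$ is irrelevant, because $U$ fixes $(\emptyset,\emptyset)$. We have $\Psi(\pi\cup\{0\})=T\Psi(\pi)$ and $\Psi(\pi+1)=U\Psi(\pi)$, which gives the assertions about degree and size.

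Every element of $\mathcal W$ other than $(\emptyset,\emptyset)$ is uniquely of the form $Tw$ or $Uw$, and degree plus size is strictly smaller for $w$. Likewise, every nonempty list is uniquely of the form $\pi\cup\{0\}$ or $\pi+1$. Induction on degree plus size shows that every element of $\mathcal W$ has exactly one preimage under $\Psi$. ∎

The deletion and shift in Case 2 are modelled on the classical recurrence for Gordon's partitions [A, Chapter 7].

### 3.3. Counting admissible pairs

**Proposition 4.** *If $a_1\cdots a_m=c^r$, then*
$$\sum_{(\boldsymbol\alpha,\nu)\ \mathrm{admissible}}\ \prod_sa_s^{\ell(\alpha^s)}\,c^{\ell(\nu)}\,q^{\operatorname{wt}(x_{\boldsymbol\alpha}z_\nu)}
=\frac{(c^rq^D;q)_\infty}{(cq^d;q)_\infty\prod_s(a_sq^{d_s};q)_\infty}.$$

*Proof.* Let $\Phi(\boldsymbol\alpha)=(\boldsymbol\gamma,\omega)$. Since $\min\omega=\kappa(\boldsymbol\alpha)$, the pair $(\boldsymbol\alpha,\nu)$ is admissible exactly when $(\nu,\omega-\delta)\in\mathcal W$. Hence
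$$(\boldsymbol\alpha,\nu)\longmapsto(\boldsymbol\gamma,\pi),\qquad\pi=\Psi^{-1}(\nu,\omega-\delta),\tag{5}$$
is a bijection from the admissible pairs onto $\mathcal C\times\mathcal L$.

Write $[\boldsymbol\alpha]=q^{|\boldsymbol\alpha|}\prod_s(a_sq^{d_s})^{\ell(\alpha^s)}$. Corollary 2 gives $[\boldsymbol\alpha]=[\boldsymbol\gamma]\,(c^rq^D)^{\ell(\omega)}q^{|\omega|}$. Summing over all $\boldsymbol\alpha\in\mathcal L^m$ yields
$$\sum_{\boldsymbol\gamma\in\mathcal C}[\boldsymbol\gamma]=\frac{(c^rq^D;q)_\infty}{\prod_s(a_sq^{d_s};q)_\infty}.$$
Since $D+\delta=rd$, the summand in the proposition is
$$[\boldsymbol\alpha]\,(cq^d)^{\ell(\nu)}q^{|\nu|}
=[\boldsymbol\gamma]\,(cq^d)^{\ell(\nu)+r\ell(\omega)}q^{|\nu|+|\omega-\delta|}
=[\boldsymbol\gamma]\,(cq^d)^{\ell(\pi)}q^{|\pi|}.$$
The sum over $\pi$ contributes the factor $1/(cq^d;q)_\infty$. ∎

**Proof of Theorem B.** Take $\delta=r-m$ and $d_1=\dots=d_m=d=1$. Proposition 4 becomes (2).

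For the bijection, subtract 1 from all parts of $\lambda\in\mathcal F_{m,r}$ and apply (5). The computation above gives
$$|\lambda|=|\boldsymbol\gamma|+\sum_s\ell(\gamma^s)+|\pi|+\ell(\pi).$$
Split $\pi$ into the list $\pi'$ of its entries $\le m-2$ and the list $\pi''$ of its entries $\ge m-1$. Put $\boldsymbol\beta=\Phi^{-1}(\boldsymbol\gamma,\pi''-(m-1))$. By Corollary 2,
$$|\boldsymbol\beta|+\sum_s\ell(\beta^s)=|\boldsymbol\gamma|+\sum_s\ell(\gamma^s)+|\pi''|+\ell(\pi'').$$
Take $\beta^s+1$ as the parts of colour $s$, and $\pi'+1$ as the green parts. Every step is invertible, and the result ranges over all coloured partitions with green parts smaller than $m$. Its size is $|\lambda|$. Finally, $\Phi$ and $\Phi^{-1}$ change the lengths of all $m$ lists by the same amount, so the differences $\ell_s-\ell_{s'}$ are preserved. ∎

## 4. Determinants with prescribed leading monomials

For $0\ne F\in S$, let $\operatorname{lm}F$ be its $\succ$-largest monomial. If $F$ is homogeneous, this is also its leading monomial for the weighted order. We repeatedly use the following consequence of the definition.

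$(*)$ If $M'$ contains a variable smaller than every variable of $M$, then $M\succ M'$.

**Lemma 5.** *For $j\ge0$ and $0\le b<r$, we have $\operatorname{lm}H_{\delta+rj+b}=z_j^{r-b}z_{j+1}^b$.*

*Proof.* This monomial has coefficient $-\binom rb\ne0$. By $(*)$, it is larger than every monomial containing an $x$-variable or some $z_i$ with $i>j+1$. Any remaining monomial is a product of $r$ variables $z_i$ with $i\le j+1$ and index sum $rj+b$. If it differs from $z_j^{r-b}z_{j+1}^b$, it contains $z_{j+1}$ more than $b$ times, so it is smaller. ∎

**Lemma 6.** *Let $v_0>v_1>\cdots$ be one of the blocks of variables, and put $v_j=0$ for $j<0$. Let $0\le i_0\le\dots\le i_k$, and let $c_{ab}\in K$ with $c_{aa}\neq0$ for all $a$. Then*
$$\operatorname{lm}\det\big(c_{ab}\,v_{i_a+a-b}\big)_{0\le a,b\le k}=v_{i_0}\cdots v_{i_k}.$$

*Proof.* Consider a nonzero term belonging to a permutation $\tau\ne\mathrm{id}$. Let $a$ be the largest index moved by $\tau$, so that $\tau(a)<a$. Cancel from this term and from the diagonal term their common factors in the rows after $a$. What remains of the diagonal term involves only indices $\le i_a$. What remains of the other term involves the index $i_a+a-\tau(a)>i_a$. By $(*)$, the diagonal term is strictly larger. ∎

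For $0\le s\le m$, let $Y_s=X_1\cdots X_s$, with $Y_0=1$. Let $S_s\subset S$ be the subalgebra generated by the $z_j$ and the $x_{s',i}$ with $s'>s$.

An *$(s,n)$-form with leading monomial $M$* is an alternating $S$-multilinear map $\varphi:S[[t]]^{n+1}\to S$ with the following properties.

- **(F1)** It depends only on its arguments modulo some power of $t$, and $\varphi(t^{b_0},\dots,t^{b_n})\in S_s$ for all $b_0,\dots,b_n\ge0$.
- **(F2)** $\varphi(Y_s,u_1,\dots,u_n)\in\mathfrak a$ for all $u_1,\dots,u_n\in S[[t]]$.
- **(F3)** $\varphi(1,t,\dots,t^n)$ is nonzero, and $\operatorname{lm}\varphi(1,t,\dots,t^n)=M$.

For a $(0,0)$-form, (F2) and (F3) say that $\varphi(1)\in\mathfrak a$ and $\operatorname{lm}\varphi(1)=M$. We first construct forms with $s=m$, and then lower $s$ one step at a time.

**Lemma 7.** *Let $n\ge0$ and $e=\max(0,n+1-\delta)$. Let $\nu$ be a Gordon list with exactly $e$ entries, all positive. Then there is an $(m,n)$-form with leading monomial $z_\nu$.*

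*Proof.* Let $\theta=t\,\frac{d}{dt}$, and define an $S$-linear operator on $S[[t]]$ by
$$\Delta u=Z\,\theta u-(\delta Z+r\,\theta Z)\,u .$$
Direct calculation gives
$$\Delta(t^\delta Z^r)=0,\qquad\Delta(t^b)=\sum_{j\ge0}(b-\delta-rj)\,z_j\,t^{b+j}.$$
Write $[t^a]u$ for the coefficient of $t^a$ in $u$. For $0\le a\le n$ define
$$L_a(u)=\begin{cases}[t^a]\,u&\text{if }a<\delta,\\ [t^{\,a+\nu_{a-\delta}}]\,\Delta u&\text{if }a\ge\delta,\end{cases}$$
and put
$$\varphi(u_0,\dots,u_n)=\det\big(L_a(u_b)\big)_{0\le a,b\le n}.$$

Each $L_a(u)$ is a fixed finite $K[z_0,z_1,\dots]$-linear combination of coefficients of $u$. This gives (F1). Each $L_a$ vanishes on $t^\delta Z^r$, so $L_a(Y_m)=L_a(H)\in\mathfrak a$. This gives (F2).

For (F3), consider the matrix $(L_a(t^b))$. If $n<\delta$, it is the identity matrix and $z_\nu=1$. Otherwise it is block triangular, with an identity block of size $\delta$ and a second diagonal block with entries
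$$L_{\delta+a}(t^{\delta+b})=\big(b-r(\nu_a+a-b)\big)\,z_{\nu_a+a-b},\qquad0\le a,b<e.$$
The diagonal coefficients of this block are $a-r\nu_a$. The entries $\nu_0,\dots,\nu_a$ lie in $\{1,\dots,\nu_a\}$, and each value occurs at most $r-1$ times. Hence $a+1\le(r-1)\nu_a$, so $a-r\nu_a$ is a negative integer and is nonzero in $K$. Lemma 6 now gives (F3). ∎

The next step generalizes the determinants used for $xy=0$ by Nguyen Duc Tam (see [AM, §3]).

**Lemma 8.** *Let $1\le s\le m$, and let $\varphi$ be an $(s,n)$-form with leading monomial $M$. Let $0\le i_0\le\dots\le i_k$ with $k+i_k=n$. Then there is an $(s-1,k)$-form with leading monomial $M'=M\,x_{s,i_0}\cdots x_{s,i_k}$.*

*Proof.* The set $Q=\{i_a+a:0\le a\le k\}$ consists of $k+1$ elements of $\{0,\dots,n\}$. Let $p_1,\dots,p_{n-k}$ be the other elements of $\{0,\dots,n\}$. Define
$$\psi(u_0,\dots,u_k)=\varphi(X_su_0,\dots,X_su_k,\ t^{p_1},\dots,t^{p_{n-k}}).$$
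This map is alternating and multilinear. It satisfies (F1) because the coefficients of $X_s$ lie in $S_{s-1}$. It satisfies (F2) because $X_sY_{s-1}=Y_s$.

For (F3), expand by multilinearity to obtain the finite sum
$$\psi(1,t,\dots,t^k)=\sum_{0\le j_0<\dots<j_k}\det\big(x_{s,j_a-b}\big)_{0\le a,b\le k}\ \varphi(t^{j_0},\dots,t^{j_k},t^{p_1},\dots,t^{p_{n-k}}),$$
where variables with negative index are zero. The summand with $\{j_0,\dots,j_k\}=Q$ is
$$\pm\det\big(x_{s,i_a+a-b}\big)\,\varphi(1,t,\dots,t^n).$$
By Lemma 6, its leading monomial is $M'$.

In any other nonzero summand, the set $\{j_0,\dots,j_k\}$ avoids $p_1,\dots,p_{n-k}$ and differs from $Q$. This forces $j_k>n$. Every entry in the last row of its determinant is then a variable $x_{s,j}$ with $j\ge j_k-k>i_k$, so every monomial of the summand contains such a variable. Since $M\in S_s$, that variable is smaller than every variable of $M'$. By $(*)$, all these monomials are smaller than $M'$. ∎

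Now let $x_{\boldsymbol\alpha}z_\nu$ be a monomial of type (ii) in Theorem C. Take the form $\varphi$ of Lemma 7 for $\nu$ and $n=\kappa_m$. Apply Lemma 8 for $s=m,m-1,\dots,1$, each time with $k=\kappa_{s-1}$ and $(i_0,\dots,i_k)=\alpha^s$. This is allowed because $k+i_k=\kappa_s$.

We end with a $(0,0)$-form. Its value at 1 is an element $G_{\boldsymbol\alpha,\nu}\in\mathfrak a$ with
$$\operatorname{lm}G_{\boldsymbol\alpha,\nu}=x_{\boldsymbol\alpha}z_\nu .$$
Unwinding the construction gives a single determinant
$$G_{\boldsymbol\alpha,\nu}=\pm\det\big(L_a(u_b)\big)_{0\le a,b\le\kappa_m}.\tag{6}$$
Here $u_0=X_1\cdots X_m$, and the other $u_b$ are the series
$$t^pX_{s+1}\cdots X_m,\qquad1\le s\le m,\quad p\in\{0,\dots,\kappa_s\}\setminus\{a+\alpha^s_a:0\le a\le\kappa_{s-1}\}.$$

If $t$ is given weight $-1$, every $u_b$ is homogeneous, and each $L_a$ shifts weights by a constant. So $G_{\boldsymbol\alpha,\nu}$ is homogeneous, and $x_{\boldsymbol\alpha}z_\nu\in\operatorname{in}(\mathfrak a)$.

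## 5. Proofs of Theorems C and A

**Proof of Theorem C.** *Step 1: every non-admissible monomial lies in $\operatorname{in}(\mathfrak a)$.*

By §4, the monomials of types (i) and (ii) lie in $\operatorname{in}(\mathfrak a)$. Let $(\boldsymbol\alpha,\nu)$ be non-admissible. If $\nu$ is not Gordon, then $z_\nu$ has a divisor of type (i).

Otherwise $\kappa(\boldsymbol\alpha)<\delta+e(\nu)$, so all $\kappa_s$ are finite. Keep only the first $\kappa_{s-1}+1$ entries of each $\alpha^s$, which changes none of the $\kappa_s$. Keep only $\max(0,\kappa(\boldsymbol\alpha)+1-\delta)$ of the $e(\nu)$ positive entries of $\nu$. The result is a divisor of $x_{\boldsymbol\alpha}z_\nu$ of type (ii).

*Step 2: the Hilbert series of $S/\mathfrak a$.*

Fix $N$, and let $S^{(N)}$ be the polynomial ring in the variables $x_{s,i},z_i$ with $i\le N$. It contains $H_0,\dots,H_N$. Over the algebraic closure of $K$, the common zero set of
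$$H_0,\dots,H_N,\ z_0,\dots,z_N$$
is given by $Z\equiv0$ and $X_1\cdots X_m\equiv0$ modulo $t^{N+1}$. It is the union, over all nonnegative $n_1,\dots,n_m$ with sum $N+1$, of the linear spaces
$$z_0=\dots=z_N=0,\qquad X_s\equiv0\pmod{t^{n_s}}\quad(1\le s\le m).$$
Each of these has codimension $2(N+1)$.

In a polynomial ring, homogeneous elements of positive weight whose zero set has codimension equal to their number form a regular sequence, in any order [BH, §2.1]. Hence $H_0,\dots,H_N$ is a regular sequence in $S^{(N)}$.

The algebras $S/\mathfrak a$ and $S^{(N)}/(H_0,\dots,H_N)$ agree in weights at most $N$. Letting $N$ grow, we find that the Hilbert series of $S/\mathfrak a$ is
$$\frac{(q^D;q)_\infty}{(q^d;q)_\infty\prod_s(q^{d_s};q)_\infty}.$$

*Step 3: comparison.*

The monomials outside $\operatorname{in}(\mathfrak a)$ form a basis of $S/\mathfrak a$, by linear algebra in each finite-dimensional weight space. By Step 1 they are all admissible. By Step 2 and Proposition 4 with $a_1=\dots=a_m=c=1$, their number in each weight equals the number of admissible monomials. So the two sets coincide.

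Step 1 now shows that the monomials of types (i) and (ii) generate $\operatorname{in}(\mathfrak a)$. They are leading monomials of the $H_n$ and of the determinants (6), which therefore form a Gröbner basis. ∎

**Proof of Theorem A.** Take $m=2$, $\delta=r-2$ and $d_1=d_2=d=1$. Rename $x_{1,i-1}$, $x_{2,i-1}$, $z_{i-1}$ as $x_i$, $y_i$, $z_i$. Then $\mathfrak a=\mathfrak a_r$, with the weights and order of Theorem A.

The monomials of type (i) become the first family of generators of $J_r$. Those of type (ii) become the monomials $x_ky_{i_1}\cdots y_{i_k}z_{j_1}\cdots z_{j_e}$ in which the indices $j_a\ge2$ satisfy Gordon's condition. Here $\kappa=k+i_k-2$, so $e=\max(0,k+i_k-r+1)$. The other members of the second family of generators of $J_r$ are multiples of members of the first. Hence $\operatorname{in}(\mathfrak a_r)=J_r$.

In [AGM] the variables are also rescaled by factorials, which does not change initial ideals. ∎

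**Remark 9.** One could arrange the three families $x,y,z$ in blocks in another order, or interleave them by index, keeping each family decreasing. Each such choice fails for $r=5$. Let $h_n$ be the generator of $\mathfrak a_5$ of weight $n$. None of the leading monomials below lies in $J_5$.

| Order of the variables | Element of $\mathfrak a_5$ | Leading monomial |
|---|---|---|
| interleaved by index | $h_4$ | $x_2y_2$ |
| blocks, with $x$ before $y$ | $h_3$ | $x_2y_1$ |
| blocks $y>x>z$ | $h_5$ | $x_1y_4$ |
| blocks $y>z>x$ | $z_1h_6-5z_2h_5$ | $x_1y_5z_1$ |

## 6. Other cyclic covers

The case $m=1$ of Theorem C gives a basis theorem in which the product $X_1\cdots X_m$ is replaced by any series whose coefficients form a regular sequence.

**Theorem D.** *Let $P$ be a commutative $K$-algebra, let $g_0,g_1,\dots$ be a regular sequence in $P$, and let $\delta\ge0$. Let $B$ be the quotient of $P[z_0,z_1,\dots]$ by the coefficients of $\sum_ng_nt^n-t^\delta Z^r$. For each $n\ge0$, let $E_n\subset P$ lift a $K$-basis of $P/(g_0,\dots,g_{n-1})$. Then the elements*
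$$p\,z_\nu\qquad(\nu\text{ Gordon},\ \ p\in E_{\delta+e(\nu)})$$
*form a $K$-basis of $B$.*

*Proof.* Take $m=1$, with any weights as in §2. Write $w_i=x_{1,i}$, $R=K[w_0,w_1,\dots]$ and $V=S/\mathfrak a$. By Theorem C, $V$ has the basis
$$w_\omega z_\nu\qquad(\nu\text{ Gordon},\ \min\omega\ge\delta+e(\nu)).\tag{7}$$

In this proof, monomials in the $z_j$ are compared by the weighted order. Enumerate the Gordon monomials as $M_0<M_1<\cdots$, and put $n_h=\delta+e(\nu)$ when $M_h=z_\nu$. Let $V_h=RM_0+\dots+RM_h\subset V$ and $V_{-1}=0$. By (7), $V$ is the union of the $V_h$.

By Lemma 5, a non-Gordon $z$-monomial is equal in $V$ to an $R$-linear combination of smaller $z$-monomials. By induction, every $z$-monomial smaller than $M_h$ lies in $V_{h-1}$.

Let $M_h=z_\nu$ and $0\le n<n_h$. Choose a sublist $\nu'$ of $\nu$ consisting of $\max(0,n+1-\delta)$ positive entries, and let $\varphi$ be the corresponding form of Lemma 7. Then
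$$\varphi(X_1,1,t,\dots,t^{n-1})=\sum_{i\ge n}w_i\,\varphi(t^i,1,t,\dots,t^{n-1})$$
is a homogeneous element of $\mathfrak a$. The coefficient of $w_n$ has leading monomial $z_{\nu'}$, and the coefficients of the $w_i$ with $i>n$ have smaller weight. Multiplying by $z_\nu/z_{\nu'}$ shows that $w_nM_h\in V_{h-1}$.

Thus $1\mapsto M_h$ defines a surjection
$$R/(w_0,\dots,w_{n_h-1})\longrightarrow V_h/V_{h-1}.$$
By induction, $V_h$ is spanned by the elements of (7) with $z_\nu\le M_h$. The linear independence of (7) then shows that this surjection is an isomorphism.

Make $P$ an $R$-algebra by $w_i\mapsto g_i$, so that $B=V\otimes_RP$. The group $\operatorname{Tor}_1^R(R/(w_0,\dots,w_{n-1}),P)$ is the first Koszul homology of $g_0,\dots,g_{n-1}$, which vanishes by regularity [BH, §1.6]. We obtain exact sequences
$$0\to V_{h-1}\otimes_RP\to V_h\otimes_RP\to P/(g_0,\dots,g_{n_h-1})\to0,$$
in which $M_h\otimes p$ maps to the class of $p$. Tensor products commute with direct limits, so $B$ is the increasing union of the $V_h\otimes_RP$. The theorem follows. ∎

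For example, let $g\in\mathbb C[y_1,\dots,y_N]$ be nonconstant with log canonical threshold 1. Let $P$ be the coordinate ring of the arc space of $\mathbb A^N$, and write $g(y(t))=\sum g_nt^n$. Mustață's formula [Mu] states that
$$\operatorname{lct}(g)=N-\sup_{n\ge0}\frac{\dim\mathcal J_n}{n+1},$$
where $\mathcal J_n$ is the $n$-th jet scheme of $\{g=0\}$. So each $\mathcal J_n$ has codimension $n+1$, and the $g_n$ form a regular sequence. With $\delta=0$, Theorem D builds a basis of the arc algebra of the cyclic cover $z^r=g$ from Gordon lists and the finite jet algebras of the branch divisor.
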